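\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{system}{System}
\renewcommand{\thesystem}{1\alph{system}}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\prox}{\mathsf{prox}}
\newcommand{\env}{\mathsf{env}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\sV}{\mathsf V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
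\newcommand{\op}{o_{\mathbb P}(1)}
\newcommand{\pto}{\xrightarrow{\mathrm p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\title{Universal Asymptotics of Bagging Convex M-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint law of finitely many regularized M-estimators fitted on overlapping resamples of one dataset, when the sample size and the dimension grow proportionally. The covariance, the signal and the convex regularizers are arbitrary, and the convex losses may be non-differentiable or take the value $+\infty$. The main hypothesis is that the mean-field equations of each estimator have a solution bounded away from zero and infinity. For Gaussian features, this proves a conjecture of Koriyama, Patil, Du, Tan and Bellec, with no strong convexity. The same law holds for features $\Sigma^{1/2}w$, where $w$ has i.i.d.\ entries with a finite fourth moment, provided that the bias predicted by the mean-field model is delocalized. That condition cannot be dropped.

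For smooth losses and noise with a density, we also show that the degrees of freedom converge to their mean-field values, which gives a consistent estimator of the ensemble risk. Finally, we verify the main hypothesis for penalties equivalent to the $\ell_1$ norm and for minimum $\ell_q$-norm interpolators with $1\le q\le2$.
\end{abstract}

\section{Introduction}

Bagging fits a learning rule on several resamples of a dataset and averages the fits \cite{Bre96,BY02}. The squared risk of the average is a sum of inner products between the errors of the individual fits. Computing it therefore requires the joint law of estimators that share part of their data.

Koriyama, Patil, Du, Tan and Bellec \cite{KPDTB} found this law for subsampled M-estimators in the proportional regime. Their theorem assumes isotropic Gaussian features, an i.i.d.\ signal, separable regularizers, and losses with Lipschitz derivatives. In their Section 6.1 they conjecture an extension to anisotropic features, deterministic signals and non-separable regularizers. Their Stein-type argument shows that each coordinate of a certain field is nearly Gaussian, whereas a non-separable regularizer depends on the law of the whole field. They also raise the questions of non-differentiable losses, non-Gaussian features, sampling with replacement, interpolators, and risk estimation without strong convexity. We prove the conjecture and address these five questions. Table~\ref{tab:lit} compares the settings.

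\begin{table}[t]
\centering\footnotesize
\caption{\textbf{Settings of the closest earlier results.} The last column indicates whether several estimators are characterized jointly. The models and conclusions also differ in ways that are not shown.}
\label{tab:lit}
\medskip
\begin{tabular}{llllll}
\toprule
Reference & Loss & Penalty & Features & Covariance & Joint\\
\midrule
\cite{CM21} & Square & Ridge, lasso & Gaussian & Anisotropic & Yes\\
\cite{Cla24} & Convex & Ridge & Gaussian & Isotropic & Yes\\
\cite{KPDTB} & Smooth convex & Separable convex & Gaussian & Isotropic & Yes\\
\cite{HS23} & Square, robust & Ridge, lasso & Independent entries & Isotropic & No\\
\cite{ZLTL26} & Smooth convex & Strongly convex, lasso & Poincar\'e inequality & Anisotropic & No\\
\midrule
Theorem~\ref{thm:main} & Convex & Convex & Four moments & Arbitrary & Yes\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Summary of results and paper outline}

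\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item \textbf{Risk characterization.} Theorem~\ref{thm:main} couples all the estimators and their residuals with proximal maps of correlated Gaussian vectors. Theorem~\ref{thm:system} identifies the correlations, and Corollary~\ref{cor:risk} gives the ensemble risk. Both subsampling and the bootstrap are covered.
\item \textbf{Universality.} Theorem~\ref{thm:main} includes non-Gaussian features. The one additional hypothesis concerns a deterministic vector of the mean-field model. No entrywise bound on the estimators is needed.
\item \textbf{Risk estimation.} Theorem~\ref{thm:trace} proves convergence of the degrees of freedom for an arbitrary convex regularizer. Corollary~\ref{cor:est} deduces that the risk estimator of \cite{KPDTB} is consistent without strong convexity.
\item \textbf{Examples and interpolators.} Section~\ref{sec:examples} verifies the hypothesis on the mean-field equations under explicit conditions. The examples include $\ell_1$-regularized Huber regression with autoregressive covariance, and minimum $\ell_q$-norm interpolators.
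\end{enumerate}
The proofs are in the supplement.

\subsection{Other related work}

For one estimator and Gaussian features, precise asymptotics have been derived by approximate message passing (AMP) \cite{BM12} and by Gordon's inequality \cite{TAH18,CMW23}. Ensembles have been studied for ridge regression \cite{PDK23}, unregularized estimators \cite{BK24}, and strongly convex objectives \cite{Lou22,Cla24}. Celentano and Montanari \cite{CM21} characterize a pair of ridge or lasso fits with correlated features. For general strongly convex penalties, Bellec \cite{Bel26} studies leave-one-out and mean-field adjustments.

Universality for one estimator is treated in \cite{OT18,HS23,LS24}. Zhang, Louart, Tiomoko and Liao \cite{ZLTL26} recently handled data satisfying a Poincar\'e inequality, with $C^4$ losses and either a strongly convex penalty or the lasso. They allow general responses and dependent coordinates, so neither their result nor ours contains the other. Lovig, Wang and Fan \cite{LWF25} prove universality for classes of non-separable AMP algorithms and show that localized iterates can destroy it.

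Several of our tools are borrowed. The use of AMP to approximate a convex estimator goes back to \cite{BM12}, and \cite{KPDTB} suggest it for the present problem. We give a direct version of the conditioning argument of \cite{Bol14}; see \cite{BMN20,Ree25} for general non-separable statements. Lemma~\ref{lem:lind} is a Lindeberg comparison of the kind used in \cite{OT18,HS23}. Partitioning vectors according to their large coordinates is an idea of Oymak and Tropp \cite{OT18}. The derivative bounds behind Theorem~\ref{thm:system} adapt those of \cite{KPDTB}. The proof of Theorem~\ref{thm:trace} is modeled on the second-order Stein formula \cite{BZ21}, and that of Proposition~\ref{prop:exist} uses the Hilbert space method of \cite{MRSY19,CMW23,BK23}.

\subsection{Notation}

For a proper closed convex $f:\R\to\R\cup\{+\infty\}$, let $\env_f(x;\kappa)$ and $\prox_f(x;\kappa)$ be the minimum and the minimizer of $u\mapsto f(u)+(x-u)^2/(2\kappa)$. Then $\env_f'(x;\kappa)=(x-\prox_f(x;\kappa))/\kappa$. We set $0\cdot f\equiv0$. Standard Gaussian vectors $\xi,\tilde\xi$ \emph{have correlation $\eta$} if they are jointly Gaussian with $\E[\xi\tilde\xi^\top]=\eta I$. An event holds \emph{with high probability} if its probability tends to one.

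\section{Setup and assumptions}

\begin{assumption}[Data distribution]\label{as:data}
We have $n/p\to\delta\in(0,\infty)$, $X=p^{-1/2}W\Sigma^{1/2}\in\R^{n\times p}$ and $y=X\theta+z$. The signal $\theta\in\R^p$ and the matrix $\Sigma\succ0$ are deterministic. The entries of $W$ are i.i.d.\ from a fixed law with mean $0$, variance $1$ and a finite fourth moment. The entries of $z$ are i.i.d.\ from a fixed law $F_z$ and are independent of $W$.
\end{assumption}

Fix the ensemble size $M$. Let $\pi_{mi}\in\{0,1,2,\dots\}$ be the number of times that observation $i$ appears in resample $m$.

\begin{assumption}[Resampling strategy]\label{as:sample}
The counts are independent of $(W,z)$. The empirical distribution of $(\pi_{1i},\dots,\pi_{Mi})_{i\le n}$ converges in probability, together with its second moments, to the law of a square-integrable vector $(\Pi_1,\dots,\Pi_M)$.
\end{assumption}

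Consider independent resamples of sizes $k_m$ with $k_m/n\to c_m$. The $\Pi_m$ are then independent $\mathrm{Bernoulli}(c_m)$ under subsampling, and independent $\mathrm{Poisson}(c_m)$ under the bootstrap. The component estimators and their residuals are
\begin{equation}\label{eq:est}
\hat\theta_m\in\argmin_{b\in\R^p}\ \sum_{i=1}^n\pi_{mi}\loss_m(y_i-x_i^\top b)+\reg_m(b),\qquad \hat r_m=y-X\hat\theta_m .
\end{equation}
A \emph{dual vector} is a $\hat\psi_m\in\R^n$ with $\hat\psi_{mi}\in\partial(\pi_{mi}\loss_m)(\hat r_{mi})$ and $X^\top\hat\psi_m\in\partial\reg_m(\hat\theta_m)$. For a differentiable loss, $\hat\psi_{mi}=\pi_{mi}\loss_m'(\hat r_{mi})$. The ensemble and its excess prediction risk are
\[
\tilde\theta_M=\frac1M\sum_{m=1}^M\hat\theta_m,\qquad R_M=\frac1p\|\Sigma^{1/2}(\tilde\theta_M-\theta)\|_2^2 .
\]

\begin{assumption}[Loss and regularizer]\label{as:loss}
The functions $\loss_m:\R\to\R\cup\{+\infty\}$ and $\reg_m:\R^p\to\R\cup\{+\infty\}$ are proper, closed and convex, and $\loss_m$ does not depend on $n$. Moreover:
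\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item If $F_z$ is a point mass at $z_0$, then $\loss_m(z_0+\cdot)$ is not the sum of a constant and a positively homogeneous function.
\item Either $\loss_m$ is non-constant on its domain, or it is the convex indicator of $\{0\}$. In the second case, called \emph{interpolation}, we require $\delta\,\PP(\Pi_m\ge1)<1$ and $|\reg_m(\theta+\Sigma^{-1/2}h)|\le C(p+\|h\|_2^2)$ for all $h$, where $C$ is a constant.
\end{enumerate}
\end{assumption}

Both conditions hold for every differentiable non-affine convex loss. They also hold for every non-constant real-valued convex loss when the noise is not constant.

\section{Risk characterization and estimation}

\subsection{Asymptotics of correlations of estimator and residual errors}

Given positive parameters $(\alpha,\beta,\kappa,\nu)$, and suppressing the index $m$, define
\begin{equation}\label{eq:maps}
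h(\xi)=\argmin_{h\in\R^p}\Big\{\reg(\theta+\Sigma^{-1/2}h)-\beta\xi^\top h+\frac\nu2\|h\|_2^2\Big\},\qquad
\phi(x,\pi)=\env'_{\pi\loss}(x;\kappa).
\end{equation}
In the notation of \cite{KPDTB}, $\theta+\Sigma^{-1/2}h(\xi)=\prox_{\reg}(\theta+\frac\beta\nu\Sigma^{-1/2}\xi;\Sigma^{-1}/\nu)$. Below, $\xi\sim N(0,I_p)$, $G\sim N(0,1)$, $Z\sim F_z$ and $(\Pi_m)_{m\le M}$ are independent.

\begin{system}[Error norms]\label{sys:a}
The unknowns $(\alpha,\beta,\kappa,\nu)$ satisfy
\begin{align*}
\alpha^2&=p^{-1}\E\|h(\xi)\|_2^2, & \beta^2&=\delta\,\E[\phi(Z+\alpha G,\Pi)^2],\\
\kappa\beta&=p^{-1}\E[\xi^\top h(\xi)], & \nu\alpha&=\delta\,\E[G\,\phi(Z+\alpha G,\Pi)].
\end{align*}
\end{system}

\begin{system}[Error correlations]\label{sys:b}
For $m,l\le M$, the unknowns $(\eta_G,\eta_H)\in[-1,1]^2$ satisfy $\eta_G=F^{ml}_{\reg}(\eta_H)$ and $\eta_H=F^{ml}_{\loss}(\eta_G)$, where
\[
F^{ml}_{\reg}(\eta)=\frac{\E[h_m(\xi)^\top h_l(\tilde\xi)]}{p\,\alpha_m\alpha_l},\qquad
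F^{ml}_{\loss}(\eta)=\frac{\delta\,\E[\phi_m(Z+\alpha_mG,\Pi_m)\,\phi_l(Z+\alpha_l\tilde G,\Pi_l)]}{\beta_m\beta_l},
\]
and the pairs $(\xi,\tilde\xi)$ and $(G,\tilde G)$ have correlation $\eta$.
\end{system}

For independent subsamples, these are Systems 5a and 5b of \cite{KPDTB}.

\begin{assumption}[Regularity conditions]\label{as:reg}
For each $m$:
\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item There are parameters $(\alpha_m,\beta_m,\kappa_m,\nu_m)$, possibly depending on $n$, that stay in a compact subset of $(0,\infty)^4$ and solve System~\ref{sys:a} up to $o(1)$.
\item Either $W$ is Gaussian, or $\|\E h_m(\xi)\|_\infty=o(\sqrt p)$.
\end{enumerate}
\end{assumption}

Uniqueness of the solution is not assumed. The bound $\|\E h_m(\xi)\|_\infty=O(\sqrt p)$ always holds by (1). Thus (2) only says that no single coordinate of the whitened bias contributes a constant amount to the risk.

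\begin{theorem}[Existence and uniqueness of the correlations]\label{thm:system}
Under Assumptions \ref{as:data}--\ref{as:loss} and \ref{as:reg}(1), there are $M\times M$ correlation matrices $\eta_G,\eta_H$ whose $(m,l)$ entries solve System~\ref{sys:b} up to $o(1)$. Any two solutions up to $o(1)$ differ by $o(1)$.
\end{theorem}

\begin{theorem}[Joint law of estimators and residuals]\label{thm:main}
Let Assumptions \ref{as:data}--\ref{as:reg} hold, and let $\eta_G,\eta_H$ be any matrices as in Theorem~\ref{thm:system}. With high probability, each problem \eqref{eq:est} has a minimizer and a dual vector. On an extended probability space, there are matrices $[\xi_1,\dots,\xi_M]\in\R^{p\times M}$ and $[g_1,\dots,g_M]\in\R^{n\times M}$ with i.i.d.\ rows $N(0,\eta_H)$ and $N(0,\eta_G)$, respectively, independent of each other and of $(z,\pi)$, such that for every $m$, uniformly over all minimizers,
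\begin{align}
&\frac1p\big\|\Sigma^{1/2}(\hat\theta_m-\theta)-h_m(\xi_m)\big\|_2^2\pto0,\label{eq:main1}\\
&\frac1n\sum_{i=1}^n\big(\hat r_{mi}-\prox_{\pi_{mi}\loss_m}(z_i+\alpha_mg_{mi};\kappa_m)\big)^2\pto0 .\label{eq:main2}
\end{align}
If component $m$ is not an interpolator, then also, uniformly over all dual vectors,
\begin{equation}\label{eq:main3}
\frac1n\sum_{i=1}^n\big(\hat\psi_{mi}-\phi_m(z_i+\alpha_mg_{mi},\pi_{mi})\big)^2\pto0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:corr}
\frac{(\hat\theta_m-\theta)^\top\Sigma(\hat\theta_l-\theta)}p=\alpha_m\alpha_l\,\eta_G(m,l)+\op,\qquad
\frac{\hat\psi_m^\top\hat\psi_l}p=\beta_m\beta_l\,\eta_H(m,l)+\op,
\end{equation}
where the second relation is for components that are not interpolators.
\end{theorem}

\begin{remark}[The conjecture]
Take Gaussian $W$, two independent subsamples and smooth losses. Theorem~\ref{thm:main} is then the conjecture of \cite[Section 6.1]{KPDTB}. That paper states \eqref{eq:main1} in the Euclidean norm, which follows when the eigenvalues of $\Sigma$ are bounded below.

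For $\Sigma=I$, a separable regularizer and an i.i.d.\ signal, condition on $\theta$. By the law of large numbers, a solution of the scalar system in \cite{KPDTB} satisfies Assumption~\ref{as:reg}(1). The coordinates of $\E[h(\xi)\mid\theta]$ are i.i.d.\ and square-integrable, so their maximum is $o_\PP(\sqrt p)$. The correlation limits proved in \cite{KPDTB} therefore hold for every entry distribution with a finite fourth moment, under no further condition.
\end{remark}

\begin{remark}[Checking delocalization]\label{rem:deloc}
The optimality condition in \eqref{eq:maps} gives $\nu\,\E h(\xi)=-\Sigma^{-1/2}\E w$, where $w$ is a subgradient of $\reg$. Suppose that these subgradients are uniformly bounded in $\ell_\infty$. Then Assumption~\ref{as:reg}(2) holds for every signal as soon as $\|\Sigma^{-1/2}\|_{\infty\to\infty}=o(\sqrt p)$. This includes the lasso with AR(1) covariance.
\end{remark}

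\begin{remark}[Two conditions that cannot be dropped]
For Assumption~\ref{as:reg}(2), take Rademacher $W$, $\Sigma=I$, Gaussian noise, the square loss, $\pi_i\equiv1$ and $\theta=\sqrt p\,e_1$. Use a ridge penalty together with the constraint $b_1=0$. Theorem~\ref{thm:main} applies to the other $p-1$ features, with noise $z_i+W_{i1}$, and shows that the limit law of the residuals is not Gaussian. Applied to all $p$ features, \eqref{eq:main2} would give a Gaussian limit.

For Assumption~\ref{as:loss}(1), take $z=0$, $\theta=0$, $\Sigma=I$, $\pi_i\equiv1$, $\delta>1$, the absolute loss and $\reg(b)=-w^\top b$. Choose $\alpha$ with $\delta\,\PP(|\alpha G|<1)=1$. Put $\beta^2=\delta\,\E\min(\alpha^2G^2,1)<\alpha^2$, and choose $w$ with $\|w\|_2^2=p(\alpha^2-\beta^2)$. Then $(t\alpha,\beta,t,1/t)$ solves System~\ref{sys:a} for every $t>0$, and \eqref{eq:main1} cannot hold for two values of $t$.
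\end{remark}

The proof has two independent halves. The first constructs, from jointly Gaussian vectors, points that nearly satisfy the optimality conditions of all $M$ problems. The second shows that all near-optimal points of one problem have nearly the same norm. The midpoint of two such points is again near-optimal, so the parallelogram identity forces them to be close. This takes the place of strong convexity. The second half needs Gordon's inequality in only one direction and for only one estimator at a time.

\subsection{Asymptotics of ensemble risk}

Expanding the square in $R_M$ and using \eqref{eq:corr} gives the risk.

\begin{corollary}[Ensemble risk characterization]\label{cor:risk}
Under Assumptions \ref{as:data}--\ref{as:reg},
\[
R_M=\frac1{M^2}\sum_{m,l\le M}\alpha_m\alpha_l\,\eta_G(m,l)+\op .
\]
\end{corollary}

\subsection{Risk estimation}

In this subsection the resamples are subsets $I_m$, so $\pi_{mi}\in\{0,1\}$, and $\loss_m'$ is Lipschitz. Suppress $m$. The vector $\hat\psi_I$ is a Lipschitz function of $y_I$, and we let $V=\partial\hat\psi_I/\partial y_I$.

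Call a loss \emph{piecewise smooth} if $\loss''$ is continuous outside finitely many breakpoints and, on each complementary interval, is either positive or identically zero. The square, Huber and pseudo-Huber losses are examples. Let $O$ be the union of the intervals on which $\loss''>0$, and define
\[
\df=\sum_{i\in I:\ \hat r_i\in O}\Big(1-\frac{V_{ii}}{\loss''(\hat r_i)}\Big).
\]
This definition makes sense even if the fitted values are not unique. When they are unique and differentiable, the chain rule shows that $\df$ is the usual trace $\tr[\partial(X_I\hat\theta)/\partial y_I]$, apart from the terms for which $\hat r_i$ is a breakpoint.

\begin{theorem}[Convergence of the trace functionals]\label{thm:trace}
In this setting, let Assumptions \ref{as:data}--\ref{as:reg} hold and let $F_z$ have a density. Then $\tr[V]/p=\nu+\op$. If the loss is piecewise smooth, then also $\df/p=\kappa\nu+\op$, and hence $\df/\tr[V]=\kappa+\op$.
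\end{theorem}

These limits are identified in \cite[Section 6.1]{KPDTB} as open without strong convexity. The next estimator is the one in \cite{KPDTB}, which extends that of \cite{BS22}.

\begin{corollary}[Ensemble risk estimation]\label{cor:est}
If all the hypotheses of Theorem~\ref{thm:trace} hold for each $m$ and $\E Z^2<\infty$, then
\[
\frac1n\bigg\|\frac1M\sum_{m=1}^M\Big(\hat r_m+\frac{\df_m}{\tr[V_m]}\,\hat\psi_m\Big)\bigg\|_2^2=R_M+\E Z^2+\op .
\]
\end{corollary}

Indeed, by Theorems \ref{thm:main} and \ref{thm:trace}, the $m$th summand is within $o_\PP(\sqrt n)$ of $z+\alpha_mg_m$. The claim follows from the law of large numbers and Corollary~\ref{cor:risk}.

\section{Examples and interpolators}\label{sec:examples}

The next result verifies the hypothesis on System~\ref{sys:a} for two families.

\begin{proposition}[Existence of bounded solutions]\label{prop:exist}
Let $\Pi\sim\mathrm{Bernoulli}(c)$ with $c>0$. Suppose that the eigenvalues of $\Sigma$ lie in $[1/C,C]$ and $\|\theta\|_2^2\le Cp$. Assumptions \ref{as:loss} and \ref{as:reg}(1) hold in each of the following cases.
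\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item The regularizer is a norm with $\|b\|_1/C\le\reg(b)\le C\|b\|_1$. The loss is nonnegative, has a Lipschitz derivative and tends to $+\infty$ at $\pm\infty$. Also $\E\,\loss(Z)<\infty$ and $\E\,\loss'(Z)^2>0$.
\item The estimator is the interpolator with $\reg(b)=\|b\|_q^q$ for some $q\in[1,2]$. Also $c\delta<1$ and $0<\sigma^2:=\E Z^2<\infty$.
\end{enumerate}
\end{proposition}

Case (i) covers the lasso, the group lasso with bounded groups, and the sorted $\ell_1$ norm with weights in $[1/C,C]$. Together with Remark~\ref{rem:deloc}, it gives Theorem~\ref{thm:main} for $\ell_1$-regularized Huber regression with AR(1) covariance, for both Gaussian and non-Gaussian features.

In case (ii), $\phi(x,1)=x/\kappa$, and Corollary~\ref{cor:risk} takes the following form.

\begin{corollary}[Subagging of minimum $\ell_q$-norm interpolators]
In case (ii), take $M$ independent subsamples with ratio $c$ and Gaussian $W$. Then
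\[
R_M=\frac{\alpha^2}M+\Big(1-\frac1M\Big)\alpha^2\eta_G+\op,
\]
where $\eta_G=F_{\reg}(\eta_H)$ and $\eta_H=c\,(\sigma^2+\alpha^2\eta_G)/(\sigma^2+\alpha^2)$. The same holds for non-Gaussian $W$ under Assumption~\ref{as:reg}(2).
\end{corollary}

These are the equations of Systems 4 and 6 in \cite{KPDTB}. Their validity for the interpolators themselves, for all $q\in[1,2]$ and all $M$, is conjectured in Section 5.1 of that paper. The known cases cited there are $q=2$ \cite{PDK23} and $q=M=1$ \cite{LW21}.

\section{Extensions and open directions}

Our results have the following limits.
\begin{itemize}[leftmargin=6mm]
\item \emph{Rates.} We prove no rate of convergence, and $M$ is fixed. In particular, Corollary~\ref{cor:est} does not give the $n^{-1/2}$ rate that \cite{KPDTB} obtain under strong convexity.
\item \emph{Degenerate parameters.} Assumption~\ref{as:reg}(1) excludes regimes in which a parameter tends to zero or infinity, such as exact recovery.
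\item \emph{Responses and features.} We treat only the linear model, with i.i.d.\ entries in $W$. Generalized linear responses require additional unknowns in the systems.
\item \emph{Noise.} Theorem~\ref{thm:trace} uses a noise density, although Theorem~\ref{thm:main} does not.
\end{itemize}

\clearpage
\appendix
\begin{center}\Large\bf Supplement\end{center}

Appendix~\ref{app:prelim} fixes the notation. Appendices \ref{app:system}, \ref{app:main} and \ref{app:trace} prove Theorems \ref{thm:system}, \ref{thm:main} and \ref{thm:trace}, and Appendix~\ref{app:exist} proves Proposition~\ref{prop:exist}.

\section{Preliminaries}\label{app:prelim}

In both $\R^p$ and $\R^n$ we write $\ip uv=u^\top v/p$ and $\|u\|^2=\ip uu$. Distances and subgradients refer to this inner product. From now on, $c$ and $C$ are positive constants that do not depend on $n$ and may change from line to line. We drop the index $m$ when only one component is involved.

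Put $A=W/\sqrt p$. For i.i.d.\ centered entries with variance $\sigma^2$ and a finite fourth moment, the operator norm divided by $\sqrt p$ converges in probability to $\sigma(1+\sqrt\delta)$ \cite{YBK88}. In particular, $\|A\|_{\rm op}\le C$ with high probability.

\subsection{Saddle point formulation}

With $f^*$ denoting the convex conjugate, let
\[
P(h)=\frac1p\reg(\theta+\Sigma^{-1/2}h),\qquad Q(\psi)=\frac1p\sum_{i=1}^n\big\{(\pi_i\loss)^*(\psi_i)-z_i\psi_i\big\}.
\]
In the variable $h=\Sigma^{1/2}(b-\theta)$, problem \eqref{eq:est} is $\min_h\sup_\psi\mathcal L(h,\psi)$, where
\[
\mathcal L(h,\psi)=P(h)-\ip\psi{Ah}-Q(\psi).
\]
The saddle points of $\mathcal L$ are the pairs formed by a minimizer and a dual vector. The residual is $z-Ah$. Define $\psi(g)\in\R^n$ by $\psi_i(g)=\phi(z_i+\alpha g_i,\pi_i)$. Then
\begin{equation}\label{eq:sub}
s(\xi):=\beta\xi-\nu h(\xi)\in\partial P(h(\xi)),\qquad d(g):=\alpha g-\kappa\psi(g)\in\partial Q(\psi(g)),
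\end{equation}
and $z_i+d_i(g)=\prox_{\pi_i\loss}(z_i+\alpha g_i;\kappa)$. The maps $h$ and $\psi$ are gradients of convex functions, with Lipschitz constants $\beta/\nu$ and $\alpha/\kappa$. The formulation is symmetric under the exchange
\begin{equation}\label{eq:swap}
(P,h,s,\xi,\alpha,\nu,A)\ \longleftrightarrow\ (Q,\psi,d,g,\beta,\kappa,-A^\top).
\end{equation}

\subsection{Reductions}\label{app:red}

It suffices to prove each claim along a further subsequence of an arbitrary subsequence. We may therefore assume that all parameters converge. If $h'$ is defined with $(\beta',\nu')$, monotonicity of $\partial P$ gives
\[
\nu'\|h-h'\|\le|\beta-\beta'|\|\xi\|+|\nu-\nu'|\|h\|,
\]
and the same argument applies to $\phi$. Replacing the parameters by their limits thus preserves the assumptions and the conclusions, so we take them to be constant. The two equations of System~\ref{sys:a} that involve $\phi$ then hold exactly.

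For $\pi\ge1$ we have $|\phi(x,1)|\le|\phi(x,\pi)|\le\pi|\phi(x,1)|$. Indeed, $|x-\prox_f(x;\tau)|$ is non-decreasing in $\tau$, and its ratio to $\tau$ is non-increasing. Hence $\E\phi(Z,1)^2<\infty$, and by Assumption~\ref{as:sample} the average of $\pi_i^2\phi(z_i,1)^2$ converges in probability to $\E\Pi^2\,\E\phi(Z,1)^2$. Along a subsequence, we may condition on $(z,\pi)$ and treat it as deterministic with two properties:
\begin{itemize}[leftmargin=6mm]
\item its empirical law converges weakly to the law of $(Z,\Pi_1,\dots,\Pi_M)$;
\item the numbers $\phi(z_i,\pi_i)^2$ are uniformly integrable under that empirical law.
\end{itemize}
We do so in Appendices \ref{app:prelim}--\ref{app:main}. The conditional couplings can be chosen measurably in $(z,\pi)$ by taking optimal couplings for the truncated distances in \eqref{eq:main1}--\eqref{eq:main3}; see \cite[Corollary 5.22]{Vil09}. The resulting Gaussian vectors are independent of $(z,\pi)$.

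Add constants to $P$ and $Q$ so that $\E P(h(\xi))=\E Q(\psi(g))=0$. By \eqref{eq:sub},
\[
|P(h(\xi))-P(h(\xi'))|\le C(1+\|\xi\|+\|\xi'\|)\|\xi-\xi'\| .
\]
By the Gaussian Poincar\'e inequality, any function satisfying such a bound has variance $O(1/p)$. Together with System~\ref{sys:a} and Gaussian regression, this gives, for standard Gaussian pairs $(\xi,\tilde\xi)$ and $(g,\tilde g)$ with correlation $\eta$,
\begin{equation}\label{eq:conc}
\begin{aligned}
\|h(\xi)\|&\pto\alpha, & \ip{\tilde\xi}{h(\xi)}&\pto\eta\kappa\beta, & P(h(\xi))&\pto0,\\
\|\psi(g)\|&\pto\beta, & \ip{\tilde g}{\psi(g)}&\pto\eta\nu\alpha, & Q(\psi(g))&\pto0,
\end{aligned}
\end{equation}
and also
\begin{equation}\label{eq:cross}
\ip{h_m(\xi)}{h_l(\tilde\xi)}=\alpha_m\alpha_lF^{ml}_{\reg}(\eta)+\op,\qquad
\ip{\psi_m(g)}{\psi_l(\tilde g)}=\beta_m\beta_lF^{ml}_{\loss}(\eta)+\op .
\end{equation}

\subsection{Flat sets}\label{app:flat}

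Define weights $\omega_j=1+\sum_m|\E h_{mj}(\xi)|$ on $\R^p$ and $\omega_i=1$ on $\R^n$. In either space $\|\omega\|\le C$. Let $\cC(K)$ be the box $\{x:|x_j|\le K\omega_j\text{ for all }j\}$. A bounded sequence of sets $T$ is \emph{flat} if
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{x\in T}\dist(x,\cC(K))=0 .
\]
Write $x_J$ for $x$ with the coordinates outside $J$ set to zero. If $\|\omega_J\|\to0$, then $\|x_J\|\to0$ uniformly on a flat set.

Each coordinate of $h(\xi)$ is Lipschitz for the Euclidean norm, so it has a bounded centered fourth moment. Also $|\psi_i(g)|\le|\phi(z_i,\pi_i)|+C|g_i|$. It follows that each of the vectors
\[
(|h_{mj}(\xi)|+|\xi_j|)_{j\le p}\qquad\text{and}\qquad(|\psi_{mi}(g)|+|g_i|)_{i\le n}
\]
is within $\epsilon(K)+\op$ of $\cC(K)$, where $\epsilon(K)\to0$. Here we use that the distance to $\cC(K)$ concentrates, being Lipschitz. Define $S_0\subset\R^p$ and $T_0\subset\R^n$ by the conditions $\dist(x,\cC(K))\le\epsilon(K)+1/K$ for all integers $1\le K\le K_n'$. If $K_n'\to\infty$ slowly enough, these compact flat sets contain the displayed vectors with high probability. They are preserved when the absolute values of the coordinates are decreased.

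We use $S=C_0S_0$ and $T=C_0T_0$. The large constant $C_0$ depends only on the limiting parameters and on the constant $C_2$ of Step 5 in Appendix~\ref{app:stab}. Let $\cZ$ be the compact set of all $\zeta=(\xi_m,g_m)_{m\le M}$ such that, for every $m$,
\[
\xi_m,\ h_m(\xi_m),\ s_m(\xi_m)\in S,\qquad g_m,\ \psi_m(g_m),\ d_m(g_m)\in T .
\]
If the $\xi_m$ and $g_m$ are standard Gaussian, then $\zeta\in\cZ$ with high probability.

Finally, fix $K_n\to\infty$ with $K_n\le\log p$. If $W$ is not Gaussian, we also require $K_n^6\max_j\omega_j=o(\sqrt p)$, which Assumption~\ref{as:reg}(2) permits.

\section{Proof of Theorem~\ref{thm:system}}\label{app:system}

Let $\rho=\kappa\beta^2/(\nu\alpha^2)$. Expand $h(\xi)/\alpha=\sum_{k\ge0}f_k$ into Hermite components, and put $a_k=\E\|f_k\|^2$. The Jacobian of $h$ is symmetric, with eigenvalues in $[0,\beta/\nu]$. By Stein's formula,
\[
\sum_kka_k=\frac{\E\tr[(\nabla h)^2]}{p\alpha^2}\le\frac\beta{\nu\alpha^2}\,\E\ip\xi{h(\xi)}=\rho+o(1).
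\]
Along a subsequence, $a_1$ converges to some $\sigma_P\le\min(1,\rho)$. Therefore
\[
\sum_kka_k|\eta|^{k-1}\le b(\eta)+o(1),\qquad b(\eta):=(1-|\eta|)\sigma_P+|\eta|\rho .
\]
Since $F^{ml}_{\reg}(\eta)=\sum_k\eta^k\,\E\ip{f_{mk}}{f_{lk}}$, the Cauchy--Schwarz inequality bounds its derivative in absolute value by $\sqrt{b_m(\eta)b_l(\eta)}+o(1)$. Along a further subsequence, $F^{ml}_{\reg}$ converges uniformly. We use the same symbol for the limit, here and in Lemma~\ref{lem:amp}.

This limit maps $[-1,1]$ to itself and is $\sqrt{\rho_m\rho_l}$-Lipschitz. If $\sigma_P<\rho$ for component $m$, the Lipschitz inequality is strict at any two distinct points. By \eqref{eq:swap}, the same statements hold for $F^{ml}_{\loss}$, with $1/\rho$ in place of $\rho$ and with
\[
\sigma_Q=\frac{\delta\,\E\gamma^2}{\beta^2}\le\min(1,1/\rho),\qquad\gamma=\E[G\,\phi(Z+\alpha G,\Pi)\mid Z,\Pi]\in[0,\alpha/\kappa].
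\]

We claim that $\sigma_P<\rho$ or $\sigma_Q<1/\rho$. Otherwise $\rho=\sigma_Q=1$, and so $\phi(Z+\alpha G,\Pi)=\gamma G$ almost surely. System~\ref{sys:a} and $\rho=1$ then give $\E\gamma^2=(\alpha/\kappa)\E\gamma>0$. Thus $\gamma=\alpha/\kappa$ with positive probability. Hence, for some $z_0$ and some value $\pi\ge1$ of $\Pi$, we have $\phi(x,\pi)=(x-z_0)/\kappa$ for all $x$. The proximal map is then constant, so the domain of $\loss$ is $\{z_0\}$. By continuity in $G$, we also have $\phi(Z,\pi)=0$ almost surely, so $Z=z_0$. This contradicts Assumption~\ref{as:loss}(1).

It follows that $\mathsf T_{ml}=F^{ml}_{\loss}\circ F^{ml}_{\reg}$ satisfies
\[
|\mathsf T_{ml}(\eta)-\mathsf T_{ml}(\eta')|<|\eta-\eta'|\qquad\text{for }\eta\ne\eta'.
\]
Such a self-map of a compact interval has a unique fixed point, to which all its orbits converge. For $m=l$ the fixed point is $1$. Every sequence of approximate solutions of System~\ref{sys:b} converges, along our subsequence, to the unique solution of the limiting system.

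Applied entrywise, both families of maps send correlation matrices to correlation matrices, because the images are limits of Gram matrices. Iterating from the identity shows that the fixed points form correlation matrices. This proves the theorem. \qed

In what follows we may replace $\eta_G$ and $\eta_H$ by these limits.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Comparison and concentration of min-max values}

A \emph{game} is a quantity
\[
\sV(A)=\inf_{x\in\cX}\sup_{y\in\mathcal Y}\Big\{a_1(x)+a_2(y)+a_3(x,y)+\sum_{k\le k_0}\pm\ip{u_k}{Av_k}\Big\}
\]
with the following structure.
\begin{itemize}[leftmargin=6mm]
\item The nonempty sets $\cX,\mathcal Y$ are bounded and lie in spaces of dimension $O(p)$.
\item The real function $a_1$ is bounded below, $a_2$ is bounded above, and $a_3$ is Lipschitz.
\item For each $k$, one of $u_k,v_k$ is a bounded Lipschitz function of $x$, called an $x$-vector. The other is a bounded Lipschitz function of $y$, called a $y$-vector.
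\end{itemize}
All bounds are uniform in $n$, except those on $a_1$ and $a_2$, which play no quantitative role. Let $A^{\mathsf G}$ have i.i.d.\ $N(0,1/p)$ entries.

\begin{lemma}\label{lem:lind}
Suppose that all $u_k,v_k$ are uniformly within $o(1)$ of $\cC(K_n)$. For every $\eta>0$, uniformly in $t$ and over such games,
\[
\PP(\sV(A)\le t)\le\PP(\sV(A^{\mathsf G})\le t+\eta)+o(1).
\]
The same holds with $A$ and $A^{\mathsf G}$ exchanged.
\end{lemma}

\begin{proof}
There is nothing to prove if $W$ is Gaussian. Otherwise, partition $\cX$ and $\mathcal Y$ into at most $(C/\epsilon)^{Cp}$ pieces of diameter $\epsilon$. In each piece of $\cX$ keep a point that minimizes $a_1$ up to $\epsilon$, and in each piece of $\mathcal Y$ keep a point that maximizes $a_2$ up to $\epsilon$. Project all $u_k,v_k$ onto $\cC(K_n)$. These operations change the value by at most $C(\epsilon+o(1))(1+\|A\|_{\rm op})$.

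Replace the maximum by $(Bp)^{-1}\log\sum\exp(Bp\,\cdot)$, and the minimum by the corresponding soft minimum. This costs at most $C\log(C/\epsilon)/B$. Call the result $\sV_B$. The payoff is affine in $W_{ij}$, with slope at most $b_j=CK_n^2\omega_j/p^{3/2}$ in absolute value. Differentiating the two logarithms gives
\[
|\partial_{ij}^r\sV_B|\le C(Bp)^{r-1}b_j^r,\qquad r=1,2,3 .
\]
Let $\varphi$ have three bounded derivatives. Replace the entries of $W$ by Gaussians one at a time, and expand $\varphi(\sV_B)$ to third order. The first two moments match, so the total change in $\E\varphi(\sV_B)$ is at most
\[
C_\varphi(Bp)^2\,n\sum_jb_j^3\le C_\varphi B^2K_n^6\,\frac{\max_j\omega_j}{\sqrt p}\to0 .
\]
Take $\varphi$ to be a smooth step function, $\epsilon$ small and $B$ large.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $(\sV_\tau)$ be a family of $e^{o(p)}$ games. Suppose that each $y$-vector either lies in a flat set common to all the games, or takes only two values $\pm v$, where $v$ may depend on $\tau$. Then $\max_\tau|\sV_\tau-\med\sV_\tau|\pto0$.
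\end{lemma}

\begin{proof}
We use the following consequence of Talagrand's convex distance inequality \cite{Tal95}. Let $f$ be a function of independent variables. Suppose that for every $w$ and $\eta>0$ there is a vector $b\ge0$ with $\|b\|_2\le\sigma$ such that
\[
f(w')\le f(w)+\eta+\sum_ib_i\mathbf 1\{w_i\ne w_i'\}\qquad\text{for all }w'.
\]
Then $\PP(|f-\med f|\ge t)\le4e^{-t^2/(4\sigma^2)}$.

Truncate the entries of $W$ at a constant level $K$ and recenter them. In the bilinear terms, project the flat $y$-vectors onto $\cC(K)$. By the operator norm limit in Appendix~\ref{app:prelim}, there is an event of high probability on which every resulting game $\sV^K_\tau$ is within $\epsilon(K)$ of $\sV_\tau$, where $\epsilon(K)\to0$.

Each $y$-vector is now dominated coordinatewise by a fixed vector of norm at most $CK$. Given the truncated matrix, choose an $\eta$-optimal $x$ and keep it when entries are changed. Changing entry $(i,j)$ raises the payoff by at most $b_{ij}=CKp^{-3/2}\sum_k\bar u_{ki}\bar v_{kj}$. Here $\bar u_k,\bar v_k$ are the absolute value of the $x$-vector and the dominating vector, in the appropriate order. Thus $\|b\|_2\le CK^2/\sqrt p$.

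A union bound gives $\max_\tau|\sV^K_\tau-\med\sV^K_\tau|\pto0$. It follows that $\max_\tau|\med\sV_\tau-\med\sV_\tau^K|\le\epsilon(K)+o(1)$. Let $K\to\infty$.
\end{proof}

\subsection{Construction of approximate saddle points}

Throughout this subsection, the law of $\zeta=(\xi_m,g_m)_{m\le M}$ is the one in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:amp}
If $A$ is Gaussian, it can be coupled with $\zeta$ so that, for every $m$,
\[
\|Ah_m(\xi_m)+d_m(g_m)\|+\|A^\top\psi_m(g_m)-s_m(\xi_m)\|\pto0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: adaptive exposure.} We build orthonormal lists $v_1,v_2,\dots\in\R^p$ and $u_1,u_2,\dots\in\R^n$ of bounded length. Each new vector is measurable with respect to the past. The past consists of the products $Av_r$ and $A^\top u_k$ already revealed, together with the auxiliary variables already used. Let $\mathsf P_v,\mathsf P_u$ be the projections onto the current spans. Given the past, $\mathsf P_u^\perp A\mathsf P_v^\perp$ has the same law as $\mathsf P_u^\perp A'\mathsf P_v^\perp$, where $A'$ is an independent copy of $A$.

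When $v_r$ or $u_k$ is appended, define respectively
\[
\gamma_r=\mathsf P_u^\perp Av_r+\mathsf P_u\gamma',\qquad\chi_k=\mathsf P_v^\perp A^\top u_k+\mathsf P_v\chi',
\]
with fresh standard Gaussian vectors $\gamma',\chi'$. Each $\gamma_r$ and $\chi_k$ is standard Gaussian and independent of its past.

If $u_k$ precedes $v_r$, then $\ip{u_k}{Av_r}=\ip{\chi_k}{v_r}$. If it follows $v_r$, then $\ip{\chi_k}{v_r}\pto0$. The projections of the fresh vectors have vanishing norm. Hence, at every stage, with errors measured in $\|\cdot\|$,
\begin{equation}\label{eq:expose}
Av_r=\gamma_r+\sum_k\ip{\chi_k}{v_r}u_k+\op,\qquad A^\top u_k=\chi_k+\sum_r\ip{\gamma_r}{u_k}v_r+\op .
\end{equation}

\emph{Step 2: the iteration.} Start from independent standard Gaussian vectors $\xi_1^0,\dots,\xi_M^0$, independent of $A$. At time $t$, process the vectors $h_m^t=h_m(\xi_m^t)$ one by one. If the distance from $h_m^t$ to the current span has a positive limit, append the normalized orthogonal component. Otherwise append nothing. Then $h_m^t=\sum_ra_rv_r+\op$ for constants $a_r$ with $\sum_ra_r^2=\alpha_m^2$. Set
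\[
g_m^t=-\frac1{\alpha_m}\sum_ra_r\gamma_r .
\]
Next, process the vectors $\psi_m^t=\psi_m(g_m^t)$ in the same way. This gives $\psi_m^t=\sum_kb_ku_k+\op$, and we set
\[
\xi_m^{t+1}=\frac1{\beta_m}\sum_kb_k\chi_k .
\]

The limits and constants used here exist by induction. Indeed, every $\xi_m^t$ and $g_m^t$ is a fixed linear combination of independent standard Gaussian vectors. By \eqref{eq:cross}, all inner products used in the Gram--Schmidt procedure then converge in probability to constants. The $\xi$'s are independent of the $g$'s, and their correlations satisfy
\[
\mathrm{corr}(g_m^t,g_l^{t'})=F^{ml}_{\reg}\big(\mathrm{corr}(\xi_m^t,\xi_l^{t'})\big),\qquad
\mathrm{corr}(\xi_m^{t+1},\xi_l^{t'+1})=F^{ml}_{\loss}\big(\mathrm{corr}(g_m^t,g_l^{t'})\big).
\]
By Appendix~\ref{app:system}, as $t\to\infty$ the correlation matrices of $(\xi^t_m)_m$ and $(g_m^t)_m$ tend to $\eta_H$ and $\eta_G$. Also $\mathrm{corr}(\xi_m^t,\xi_m^{t+1})\to1$ and $\mathrm{corr}(g_m^{t-1},g_m^t)\to1$.

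\emph{Step 3: the optimality conditions.} Drop $m$, and let $t\ge1$. Let $a_r$ be the coefficients of $h^t$ and $b_k$ those of $\psi^{t-1}$. By \eqref{eq:conc}, $\ip{\chi_k}{h^t}\pto\kappa b_k$ and $\ip{\gamma_r}{\psi^t}\pto-\nu a_r$. Substituting into \eqref{eq:expose} yields
\[
Ah^t+d(g^t)=\kappa(\psi^{t-1}-\psi^t)+\op,\qquad A^\top\psi^t-s(\xi^t)=\beta(\xi^{t+1}-\xi^t)+\op .
\]
The limiting norms of the right sides tend to zero as $t\to\infty$.

Write $[\xi_1^t,\dots,\xi_M^t]$ as a standard Gaussian matrix times the square root of its correlation matrix, and replace that square root by $\eta_H^{1/2}$. Do the same for the $g$'s. All our maps are Lipschitz, so the additional error also vanishes as $t\to\infty$. Letting $t$ grow slowly with $n$ proves the lemma.
\end{proof}

For non-Gaussian $A$, we measure the error in a weaker norm. Define
\[
\res(A,\zeta)=\sum_m\Big\{\sup_{y\in\cC(1)}\ip y{Ah_m(\xi_m)+d_m(g_m)}+\sup_{y\in\cC(1)}\ip y{A^\top\psi_m(g_m)-s_m(\xi_m)}\Big\}.
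\]

\begin{lemma}\label{lem:couple}
The matrix $A$ can be coupled with $\zeta$ so that $\res(A,\zeta)\pto0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. For a closed set $F$ that meets $\cZ$, the quantity $\sV_F(A)=\inf_{\zeta\in F\cap\cZ}\res(A,\zeta)$ is a game whose vectors all lie in flat sets. Lemmas \ref{lem:amp} and \ref{lem:lind} give, uniformly in $F$,
\[
\PP(\zeta\in F)\le\PP(\sV_F(A^{\mathsf G})\le\eta/2)+o(1)\le\PP\big(\res(A,\zeta')\le\eta\text{ for some }\zeta'\in F\big)+o(1).
\]
If $F$ misses $\cZ$, the left side is itself $o(1)$.

Strassen's theorem \cite[Theorem 11]{Str65} states the following for a closed relation $\mathcal R$. If
\[
\PP(\zeta\in F)\le\PP\big((A,\zeta')\in\mathcal R\text{ for some }\zeta'\in F\big)+\epsilon
\]
for all closed $F$, then some coupling satisfies $\PP((A,\zeta)\in\mathcal R)\ge1-\epsilon$. Apply it to $\mathcal R=\{\res\le\eta\}$, and let $\eta\to0$ slowly.
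\end{proof}

\subsection{Stability without strong convexity}\label{app:stab}

Fix one component. Put $v_*=\nu\alpha^2-\kappa\beta^2$, and define the convex functions
\[
U(x)=P(x)+\sup_{y\in T}\{-\ip y{Ax}-Q(y)\}-v_*,\qquad
U'(x)=Q(x)+\sup_{y\in S}\{\ip x{Ay}-P(y)\}+v_*
\]
on $\R^p$ and $\R^n$, respectively. They correspond to each other under \eqref{eq:swap}.

\begin{lemma}\label{lem:stab}
There is a constant $R_0>\max(\alpha,\beta)$ such that $S$ and $T$ lie in the centered balls of radius $R_0$, and the following hold on these balls.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item $\inf U\ge-\op$ and $\inf U'\ge-\op$.
\item For each $\epsilon>0$ there is $c>0$ such that, with high probability, $U(x)\ge c$ whenever $|\|x\|-\alpha|\ge\epsilon$.
\item If the component is not an interpolator, then (b) holds for $(U',\beta)$ in place of $(U,\alpha)$. In every case, there is $c>0$ such that, with high probability, $U'(x)\ge c$ whenever $\|x\|=R_0$.
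\end{enumerate}
\end{lemma}

\begin{proof}
Steps 1 and 2 are written for $U$. They apply to $U'$ through \eqref{eq:swap}.

\emph{Step 1: reduction to one cell.} For $\|x\|\le R_0$, let $J(x)=\{j:|x_j|>K_n\omega_j\}$. Then
\[
|J(x)|/p\le\|\omega_{J(x)}\|^2\le R_0^2/K_n^2 .
\]
Cover the part of the ball on which $P$ is finite by cells
\[
\cX=\big\{x:\ J(x)=J,\ \ \|x_J-u\|\le1/K_n,\ \ |\|x_{J^c}\|-a|\le1/K_n\big\}.
\]
Here $u$ ranges over a net of the vectors supported on $J$, and $a$ over a net of $[0,R_0]$. Since $|J|=O(p/K_n^2)$, a total of $e^{o(p)}$ cells suffices.

By Lemma~\ref{lem:conc}, it is enough to bound the medians of $\inf_\cX U$ from below. For each $n$, choose the relevant cell with the smallest median. Pass to a subsequence along which $a\to t\alpha$ and $\|u\|\to u_0$. For (a), we need a nonnegative asymptotic lower bound for this one sequence of cells. For (b), we need a positive one when $u_0>0$ or $t\ne1$.

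Let $e=-Au$. Its coordinates are i.i.d.\ and centered, with variance $\|u\|^2$ and fourth moment at most $C\|u\|^4$. On the cell, $-Ax=-Ax_{J^c}+e+\op$, and $x_{J^c}\in\cC(K_n)$. Condition on the columns in $J$. By Lemma~\ref{lem:lind}, we may replace the other columns by Gaussian ones.

We now use Gordon's inequality \cite{Gor85} in the following form. For finite index sets, any function $f$, and independent standard Gaussian $\gamma_0\in\R$, $\xi\in\R^p$ and $g\in\R^n$, the variable
\[
\min_x\max_y\big\{f(x,y)-\ip y{A^{\mathsf G}x}+p^{-1/2}\gamma_0\|x\|\|y\|\big\}
\]
stochastically dominates $\min_x\max_y\{f(x,y)+\|x\|\ip gy-\|y\|\ip\xi x\}$. The discretization in Lemma~\ref{lem:lind} extends this to our sets. We apply it to the vectors $x_{J^c}$. Thus, for any random $y$ that lies in $T$ with high probability, every asymptotic lower bound in probability for
\begin{equation}\label{eq:AO}
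\Lambda(y)=\inf_{x\in\cX}\big\{P(x)-\|y\|\ip\xi{x_{J^c}}\big\}+\ip{ag+e}y-Q(y)-v_*
\end{equation}
is also one for $\inf_\cX U$. Here $\xi$, $g$ and $e$ are independent.

Write $h=h(\xi)$, $s=s(\xi)$ and $D(x)=P(x)-P(h)-\ip s{x-h}\ge0$. By \eqref{eq:conc}, $P(h)-\ip sh\pto v_*$. By flatness, $\|s_J\|\pto0$. Hence
\begin{equation}\label{eq:AO2}
\Lambda(y)=\inf_{x\in\cX}\big\{D(x)+\ip{(\beta-\|y\|)\xi-\nu h}{x_{J^c}}\big\}+\ip{ag+e}y-Q(y)+\op .
\end{equation}

\emph{Step 2: large coordinates increase the value.} Couple each $e_i$ with a standard Gaussian $\gamma_i$ so that $e_i$ is a non-decreasing function of $\gamma_i$. The pairs $(e_i,\gamma_i)$ are i.i.d.\ and independent of $(\xi,g)$. Then
\[
c_1:=\E[e_1\gamma_1]=\tfrac12\E\big[|e_1-e_2|\,|\gamma_1-\gamma_2|\big]\ge c\|u\| .
\]
Indeed, by the Paley--Zygmund inequality, $|e_1-e_2|\ge\|u\|$ with probability at least some constant $c_0>0$, whereas $|\gamma_1-\gamma_2|\le c_0/2$ with probability at most $c_0/2$.

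For $\lambda\in[0,1)$, set $g'=\sqrt{1-\lambda^2}\,g+\lambda\gamma$ and $y=\psi(g')$. Since $g'$ is standard Gaussian, $y\in T$ with high probability. By \eqref{eq:conc},
\[
\|y\|\pto\beta,\qquad Q(y)\pto0,\qquad\ip gy\pto\sqrt{1-\lambda^2}\,\nu\alpha .
\]
The Hermite expansion of $e_i$ as a function of $\gamma_i$ gives $\E[e_i\mid g']=\lambda c_1g_i'+\varepsilon_i$, where the $\varepsilon_i$ are i.i.d.\ with $\E\varepsilon_i^2\le\lambda^4\|u\|^2$. The conditional variance of $\ip ey$ given $g'$ is at most $p^{-1}\|y\|^2\max_i\E[e_i^2\mid g']$, which tends to zero in probability by the fourth moment bound. Therefore
\[
\ip ey\ge c\lambda u_0-C\lambda^2-\op .
\]
Take $\lambda$ to be a small constant multiple of $u_0$. Then \eqref{eq:AO2} gives
\[
\Lambda(y)\ge\inf_{x\in\cX}\big\{D(x)+\nu(a\alpha-\ip h{x_{J^c}})\big\}+cu_0^2-\op .
\]
Uniformly on the cell, $a\alpha-\ip h{x_{J^c}}\ge-\op$ and
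\[
\|x_{J^c}-th\|^2=2t\,(a\alpha-\ip h{x_{J^c}})+\op .
\]
Since $t\le R_0/\alpha$ and $\|x_J\|\to u_0$, we obtain, with a smaller $c$,
\begin{equation}\label{eq:own}
\Lambda(y)\ge\inf_x\big\{D(x)+c\|x-th\|^2\big\}+cu_0^2-\op .
\end{equation}
This proves (a) and settles all cells with $u_0>0$. From now on $u_0=0$, so $\|e\|\pto0$.

\emph{Step 3: proof of (b).} Let $t\ne1$. Write $\psi=\psi(g)$, $d=d(g)$ and $C_1=(1+t)(1+\kappa+1/\nu)$. Let $y=\psi+\Delta$, where $\Delta$ maximizes
\[
\Phi(\Delta)=t\ip d\Delta+Q(\psi)-Q(\psi+\Delta)-C_1\|\Delta\|^2 .
\]
This problem is separable, and its solution would be zero if the coefficient $t$ were $1$. Proximal maps are $1$-Lipschitz, so $|\Delta_i|\le|t-1||d_i|/(2C_1)\le|d_i|$. Thus $y\in T$ with high probability, for a choice of $C_0$ that does not depend on $R_0$. Strong concavity and $\Phi(0)=0$ give $\Phi(\Delta)\ge C_1\|\Delta\|^2$.

Put $b=\|y\|-\beta$. By \eqref{eq:conc},
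\[
\|b\xi+\nu h\|^2=\nu^2\alpha^2+2\nu\kappa\beta b+b^2+\op,\qquad\text{so}\qquad
a\|b\xi+\nu h\|\le t\nu\alpha^2+t\kappa\beta b+\frac{tb^2}{2\nu}+\op .
\]
Moreover, $|b|\le\|\Delta\|+\op$ and $\beta b\le\ip\psi\Delta+\|\Delta\|^2/2+\op$. Also $a\ip gy=t\nu\alpha^2+t\alpha\ip g\Delta+\op$. Insert these bounds and $D\ge0$ into \eqref{eq:AO2}. We obtain
\[
\Lambda(y)\ge t\ip d\Delta+Q(\psi)-Q(y)-\frac t2\Big(\kappa+\frac1\nu\Big)\|\Delta\|^2-\op\ge C_1\|\Delta\|^2-\op .
\]

Each $\Delta_i$ is the same continuous function of $(z_i,g_i,\pi_i)$. So $\|\Delta\|$ is bounded away from zero with high probability, unless this function vanishes almost surely at $(Z,G,\Pi)$. Suppose that it does. Since $\nu\alpha>0$, there is a value $\pi\ge1$ of $\Pi$ for which $\phi(\cdot,\pi)$ is not constant. Write $f=\pi\loss$ and $r(w)=\prox_f(w;\kappa)$. By continuity, the optimality of $\Delta=0$ gives
\[
z_0+t(r(w)-z_0)\in\partial f^*(\phi(w,\pi))\qquad\text{for all }w\in\R\text{ and all }z_0\in\operatorname{supp}F_z .
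\]
We also have $r(w)\in\partial f^*(\phi(w,\pi))$. The range of $\phi(\cdot,\pi)$ is the domain of $\partial f^*$, which is a non-degenerate interval. Wherever $f^*$ is differentiable in that interval, the two subgradients agree, and since $t\ne1$ they equal $z_0$. Hence $F_z$ is a point mass at $z_0$, and $f^*$ is affine with slope $z_0$ on its domain. Then $f(z_0+\cdot)$ is a constant plus the support function of an interval. This contradicts Assumption~\ref{as:loss}(1) and proves (b).

\emph{Step 4: proof of (c) when the loss is non-constant on its domain.} For $U'$, the ratio $t$ is the limit of $a/\beta$, and we may assume $t\ne1$. The bound \eqref{eq:own} becomes
\[
\Lambda\ge\inf_x\big\{Q(x)-Q(\psi)-\ip d{x-\psi}+c\|x-t\psi\|^2\big\}-\op\ge c\|x^\circ-t\psi\|^2-\op,
\]
where $x^\circ$ attains the infimum. This problem is also separable. The difference $x_i^\circ-t\psi_i$ is a continuous function of $w=z_i+\alpha g_i$ and $\pi_i$. It vanishes exactly when $t\phi(w,\pi_i)$ is a subgradient of $\pi_i\loss$ at $\prox_{\pi_i\loss}(w;\kappa)$.

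There is a point $r_0$ in the interior of the domain at which $\loss'(r_0)$ exists and is nonzero. For any $\pi\ge1$, the condition above fails at $w=r_0+\kappa\pi\loss'(r_0)$. Since $Z+\alpha G$ has full support and is independent of $\Pi$, the norm $\|x^\circ-t\psi\|$ is bounded away from zero with high probability.

\emph{Step 5: proof of (c) for interpolation.} Let $I=\{i:\pi_i\ge1\}$, so that $|I|/p\to\varrho<1$. The function $Q$ is finite only on vectors supported on $I$, where it equals $-\ip zx$ plus a bounded constant. Also $\|z_I\|=\kappa\|\psi(0)\|$ is bounded. Choose $C_2$ with $C_2(1-\sqrt\varrho)\ge\|z_I\|+1$ for all large $n$.

Use $y=C_2\xi\in S$ in the counterpart of \eqref{eq:AO} for $U'$. By Assumption~\ref{as:loss}(2), $P(C_2\xi)\le C$ with high probability. Hence
\[
\Lambda(y)\ge-a\|z_I\|-aC_2\sqrt\varrho+aC_2-C_3-\op\ge a-C_3-\op,
\]
where $C_3$ does not depend on $R_0$. For cells that meet the sphere we have $a\to R_0$. It suffices to take $R_0>C_3$.
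\end{proof}

\subsection{Conclusion of the proof}

Let $\Gamma(h,\psi)=U(h)+U'(\psi)$, considered on the product of the two balls of radius $R_0$.

\emph{Near-optimal points are close.} Let $\epsilon_n\to0$. The set $\{\Gamma\le\epsilon_n\}$ is convex. By Lemma~\ref{lem:stab}(a) and (b), $\|h\|=\alpha+\op$ uniformly on this set. If $h$ and $h'$ are first components of two of its points, then uniformly
\begin{equation}\label{eq:par}
\|h-h'\|^2=2\|h\|^2+2\|h'\|^2-4\Big\|\frac{h+h'}2\Big\|^2=\op .
\end{equation}
By Lemma~\ref{lem:stab}(c), the same holds for the second components, except for interpolators.

\emph{Existence.} By the minimax theorem, $\mathcal L$ has a saddle point on the product of the two compact balls. The balls contain $S$ and $T$, so every such saddle point has $\Gamma\le0$. By Lemma~\ref{lem:stab}, with high probability all of them lie in the interior of both balls. By convexity, they are then global saddle points.

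The set of global saddle points is convex, and those of its points that lie in the balls lie in the interior. Hence the whole set lies in the balls and satisfies $\Gamma\le0$. Since a saddle point exists, every minimizer $\hat h=\Sigma^{1/2}(\hat\theta-\theta)$ is the first component of one.

\emph{Estimators and dual vectors.} Let $\zeta\in\cZ$, and write $h,s,\psi,d$ for the corresponding vectors. The subgradient inequalities from \eqref{eq:sub} give
\[
\Gamma(h,\psi)\le\sup_{h'\in S}\ip{A^\top\psi-s}{h'-h}+\sup_{\psi'\in T}\ip{Ah+d}{\psi-\psi'} .
\]
The differences $h'-h$ and $\psi-\psi'$ lie in flat sets. So, for each $K$, with high probability and uniformly in $\zeta\in\cZ$,
\begin{equation}\label{eq:gap}
\Gamma(h,\psi)\le K\,\res(A,\zeta)+\epsilon(K),\qquad\text{where }\epsilon(K)\to0 .
\end{equation}
Apply this to the coupling of Lemma~\ref{lem:couple}. Then \eqref{eq:par} proves \eqref{eq:main1} and \eqref{eq:main3}, and \eqref{eq:corr} follows from \eqref{eq:cross}.

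\emph{Residuals.} It remains to show that $\|A\hat h+d(g)\|\pto0$. For Gaussian $A$ this would follow directly from Lemma~\ref{lem:amp}. In general, the definition of $\res$ and \eqref{eq:main1} give only $\|A\hat h+d(g)\|_1/p\pto0$.

Consequently, for some $k_n=o(n)$, with high probability at most $k_n$ coordinates of $A\hat h+d(g)$ exceed $1$ in absolute value. The other coordinates contribute $\op$ to the norm. Since $d(g)$ lies in a flat set, it suffices to prove that
\begin{equation}\label{eq:spike}
\max_{|I|\le k_n}\|(A\hat h)_I\|\pto0 .
\end{equation}
For each such $I$, take a $\frac12$-net of the unit vectors supported on $I$. Let $\mathcal N$ be the union of these nets, so that $|\mathcal N|=e^{o(p)}$. For $v\in\mathcal N$, consider the game
\[
\sV_v=\inf_{\zeta\in\cZ}\big\{\res(A,\zeta)+|\ip v{Ah_m(\xi_m)}|\big\}.
\]

Fix a deterministic sequence $v\in\mathcal N$, with support $I$. Form $A'$ by resampling the rows of $A$ in $I$. Couple $\zeta'$ with $A'$ as in Lemma~\ref{lem:couple}, conditionally independently of $A$ given $A'$. Then $\zeta'$ is independent of the original rows in $I$, so a variance computation gives $\ip v{Ah_m(\xi_m')}\pto0$.

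The matrix $A-A'$ is supported on $o(n)$ rows and has bounded operator norm with high probability. All vectors that multiply it from the left in $\res$ lie in flat subsets of $\R^n$. Therefore $\res(A,\zeta')=\res(A',\zeta')+\op$, and $\sV_v\pto0$.

Since the sequence was arbitrary, Lemma~\ref{lem:conc} gives $\max_{v\in\mathcal N}\sV_v\pto0$. By \eqref{eq:gap} and \eqref{eq:par}, a near-minimizer in $\sV_v$ satisfies $\|h_m(\xi_m)-\hat h\|=\op$, uniformly in $v$. Hence $\max_{v\in\mathcal N}|\ip v{A\hat h}|\pto0$. This proves \eqref{eq:spike}, and so \eqref{eq:main2}. \qed

\section{Proof of Theorem~\ref{thm:trace}}\label{app:trace}

The noise is now random again. Let $f$ be its density, let $k=|I|$, and let $\varrho=\delta\,\PP(\Pi=1)=\lim k/p$.

Let $F(y_I)$ be the infimum of the objective in \eqref{eq:est}. This convex function is either finite everywhere or identically $-\infty$, depending only on $(X,I)$. It is finite with high probability; on the remaining event we set $\hat\psi=0$ and $V=0$. A finite $F$ is the infimal convolution of $\sum_i\loss$ with a convex function. So $\nabla F=\hat\psi_I$ is Lipschitz, and $0\preceq V=\nabla^2F\preceq CI$ almost everywhere. The inequality
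\[
F(y_I+te_i)\le F(y_I)+\loss(\hat r_i+t)-\loss(\hat r_i)
\]
shows that $V_{ii}\le\loss''(\hat r_i)$ when $\hat r_i\in O$.

Put $\Psi=\env'_{\loss}(Z+\alpha G;\kappa)$ and $\Psi'=\env''_{\loss}(Z+\alpha G;\kappa)$. By Stein's formula and System~\ref{sys:a}, $\varrho\,\E\Psi'=\nu$.

\begin{lemma}\label{lem:div}
For every continuous compactly supported $\chi$,
\[
S_n:=\frac1k\sum_{i\in I}\chi(\hat\psi_i)V_{ii}\pto\E[\chi(\Psi)\Psi'] .
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. We first find a compactly supported, absolutely continuous $w$ such that $\|w-f\|_{L^1}\le\epsilon$ and $w'=-\varsigma f$, with $\varsigma$ bounded and continuous. Let $H$ be the distribution function of $Z$. The image of $\{f=0\}$ under $H$ is a null set, and $H$ is injective on $\{f>0\}$ outside a null set. So $f=w_0\circ H$ almost everywhere, for a measurable $w_0$. The image of Lebesgue measure under $H$ is locally finite on $(0,1)$. Approximate $w_0$ in $L^1$ of that measure by some $w_1\in C_c^\infty(0,1)$, and take $w=w_1\circ H$.

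Let $\Theta$ be a primitive of $\chi$, and put $u_i=\Theta(\hat\psi_i)$. Given $(X,I)$, the field $u$ has bounded coordinates and is Lipschitz in $z_I$. Moreover, $S_n=k^{-1}\sum_i\partial_iu_i$. Let $U_n=k^{-1}\sum_i\varsigma(z_i)u_i$, which is bounded. By \eqref{eq:main3}, the law of large numbers, and an integration by parts in $Z$,
\begin{equation}\label{eq:Un}
U_n\pto\E[\varsigma(Z)\Theta(\Psi)]=\E[\chi(\Psi)\Psi']+O(\epsilon).
\end{equation}
The constants in $O(\epsilon)$ do not depend on $w$. Replacing $f(z_i)$ by $w(z_i)$ and integrating by parts also gives $\E S_n=\E U_n+O(\epsilon)$.

For the second moment, let $i\ne j$, freeze the other variables, and write $w_i=w(z_i)$. Integration by parts in $(z_i,z_j)$ gives
\[
\iint w_iw_j\,\partial_iu_i\,\partial_ju_j
=\iint\Big\{w_i'w_j'u_iu_j+w_iw_j\,\partial_ju_i\,\partial_iu_j+w_iw_j'u_i\,\partial_iu_j+w_i'w_ju_j\,\partial_ju_i\Big\}.
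\]
This identity holds for smooth $u$, and by mollification for Lipschitz $u$. Integrate over the other variables and average over $(i,j)$. The left side gives $\E S_n^2+O(\epsilon)+o(1)$. The terms on the right are as follows.
\begin{itemize}[leftmargin=6mm]
\item The first gives $\E U_n^2+o(1)$.
\item In the second, replace $w_iw_j$ by $f(z_i)f(z_j)$ at a cost $O(\epsilon)$. What remains is $O(1/k)$, because $\sum_{i,j}(\partial_ju_i)^2\le Ck$.
\item In the third, use $|w_j'|\le\|\varsigma\|_\infty f(z_j)$ and $\sum_j|\partial_iu_j|\le C\sqrt k$ for each $i$. This term is $o(1)$, and so is the fourth by symmetry.
\end{itemize}
Hence $\operatorname{Var}S_n=\operatorname{Var}U_n+O(\epsilon)+o(1)$. Combine this with \eqref{eq:Un} and let $\epsilon\to0$.
\end{proof}

The $V_{ii}$ are bounded, and the empirical law of the $\hat\psi_i$ is tight. Letting $\chi\uparrow1$ in Lemma~\ref{lem:div} gives $\tr[V]/p\pto\varrho\,\E\Psi'=\nu$.

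Now suppose that the loss is piecewise smooth. By \eqref{eq:main2}, the empirical law of $(\hat r_i)_{i\in I}$ converges to the law of $R=\prox_{\loss}(Z+\alpha G;\kappa)$. This law has no atoms, because the proximal map of a differentiable function is injective. Almost surely, $\Psi'=\loss''(R)/(1+\kappa\loss''(R))$.

Let $\varphi:O\to[0,1]$ be continuous with compact support. Since $\loss'$ is strictly increasing on $O$, we can write $\varphi/\loss''=\chi\circ\loss'$, with $\chi$ as in Lemma~\ref{lem:div}. Therefore
\[
\frac1k\sum_{i\in I}\varphi(\hat r_i)\Big(1-\frac{V_{ii}}{\loss''(\hat r_i)}\Big)\pto\E\Big[\varphi(R)\Big(1-\frac{\Psi'}{\loss''(R)}\Big)\Big]=\kappa\,\E[\varphi(R)\Psi'] .
\]
Each summand of $\df$ lies in $[0,1]$, and the boundary of $O$ is finite. We may thus let $\varphi\uparrow\mathbf 1_O$. Since $\Psi'=0$ almost surely on $\{R\notin O\}$, we obtain $\df/p\pto\kappa\varrho\,\E\Psi'=\kappa\nu$. \qed

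\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

Assumption~\ref{as:loss} is immediate in both cases. Let $\varrho=\delta\,\PP(\Pi=1)$, and put $q=1$ in case (i). For square-integrable functions $h$ of $\xi$, define
\[
N(h)=(\E\|h\|^2)^{1/2},\qquad B(h)=\E\ip\xi h,\qquad\cP(h)=p^{-1}\E\,\reg(b)\ge0,\qquad\text{where }b=\theta+\Sigma^{-1/2}h .
\]
We have $B(h)=\E\ip{\Sigma^{1/2}\xi}b$. Truncating the coordinates of $\Sigma^{1/2}\xi$ at level $K$ gives
\begin{equation}\label{eq:coer}
B(h)\le CK\,\cP(h)^{1/q}+\epsilon(K)\,(1+N(h)),\qquad\text{where }\epsilon(K)\to0 .
\end{equation}
Both programs below are continuous convex programs on a Hilbert space with a strictly feasible point. Once a nonempty sublevel set is bounded, they therefore have minimizers and Lagrange multipliers.

\paragraph{Case (i).} Over $h$, $a\in\R$ and $v\in L^2(Z,G)$, minimize
\[
\cP(h)+\varrho\,\E\,\loss(Z+aG-v)\qquad\text{subject to}\qquad N(h)\le a,\quad(\varrho\,\E v^2)^{1/2}\le B(h).
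\]
The point $(\xi,2,0)$ has bounded objective and satisfies both constraints with slack $1$. Since $\loss(x)\ge c|x|-C$, on the corresponding sublevel set we have $\cP(h)\le C$ and $a\le C(1+B(h))$. By \eqref{eq:coer}, $a\le C$ there. So a minimizer exists. Comparing its Lagrangian value with that of $(\xi,2,0)$ shows that the multipliers $\lambda,\beta\ge0$ of the two constraints are bounded.

Put $\Psi=\loss'(Z+aG-v)$. Stationarity in $a$ and $v$ gives
\[
\lambda=\varrho\,\E[G\Psi],\qquad\varrho\,\E\Psi^2\le\beta^2,
\]
with equality in the second relation if $v\ne0$. Also $h$ minimizes $\cP+\lambda N-\beta B$.

Suppose that $\beta\to0$ along a subsequence. Then $\lambda\to0$, and comparison with $b=0$ gives $\cP(h)\to0$. By \eqref{eq:coer}, $B(h)\to0$, so $v\to0$ in $L^2$. Hence $\E\,\loss'(Z+a_0G)^2=0$ for some $a_0\ge0$, which contradicts the hypotheses. Thus $\beta\ge c$ for large $n$.

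It follows that the second constraint is active and that $v=\kappa\Psi$ for some $\kappa\ge0$. So $\Psi=\env'_{\loss}(Z+aG;\kappa)$, read as $\loss'(Z+aG)$ if $\kappa=0$. This function is $Ca$-Lipschitz in $G$, so $\lambda\le Ca$. Put $\nu=\lambda/a\le C$, with $\nu=0$ if $a=0$. Stationarity in $h$ and complementary slackness give $s:=\beta\xi-\nu h\in\partial P(h)$ almost surely.

Let $(\xi',h',s')$ be an independent copy of $(\xi,h,s)$. Monotonicity of $\partial P$ gives
\[
\nu\,\E\|h-h'\|^2\le2\beta B(h).
\]
The coordinates of $\Sigma^{1/2}s$ are bounded, because they form a subgradient of $\reg$. The coordinates of $\beta\Sigma^{1/2}(\xi-\xi')$ are Gaussian with variance at least $c$. Hence $\nu^2\,\E\|h-h'\|^2\ge c$.

These two inequalities show that $\nu\ge c$ and $B(h)\ge c$. Then $\lambda>0$ and $v\ne0$, so $a=N(h)\ge B(h)$ and $B(h)=\kappa\beta$. Thus $(a,\beta,\kappa,\nu)$ solves System~\ref{sys:a} and stays in a compact subset of $(0,\infty)^4$.

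\paragraph{Case (ii).} Minimize $\cP(h)$ subject to
\[
\mathcal G(h):=\sqrt{\varrho(\sigma^2+N(h)^2)}-B(h)\le0 .
\]
Since $\varrho<1$, a large constant multiple $h_0$ of $\xi$ has $\mathcal G(h_0)\le-1$ and $\cP(h_0)\le C$. By \eqref{eq:coer} and $\sigma>0$, every feasible $h$ satisfies $c(1+N(h))\le\cP(h)^{1/q}$. So there is a minimizer $h$, and it satisfies $N(h)\le C$ and $\cP(h)\ge c$.

Let $\beta$ be the multiplier, so that $\cP(h)=\min(\cP+\beta\mathcal G)$. Comparison with $h_0$ gives $\beta\le C$, and comparison with $b=0$ gives $\beta\ge c$. In particular, the constraint is active. Put
\[
\alpha=N(h),\qquad\tau=\sqrt{\sigma^2+\alpha^2},\qquad\nu=\frac{\beta\sqrt\varrho}\tau,\qquad\kappa=\frac\varrho\nu .
\]
Stationarity gives $\beta\xi-\nu h\in\partial P(h)$ almost surely, so $h$ is the map in \eqref{eq:maps}. Moreover,
\[
B(h)=\sqrt\varrho\,\tau=\kappa\beta,\qquad\beta^2=\frac{\varrho\tau^2}{\kappa^2},\qquad\nu\alpha=\frac{\varrho\alpha}\kappa .
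\]
Since $\phi(x,1)=x/\kappa$, these are the remaining equations of System~\ref{sys:a}. Finally, $\alpha\ge B(h)\ge\sqrt\varrho\,\sigma$, so all four parameters are bounded away from zero and infinity. \qed

\end{document}
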